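\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\alt}{\mathcal{A}}
\newcommand{\linalt}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}

\title{\textbf{Five alternatives suffice for every anonymous voting rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of alternatives is undominated under a voting rule if no coalition can
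guarantee an outcome that each of its members prefers to everything in the
set. Immunity to obvious group manipulation requires the winner alone to be
undominated, which is incompatible with majority power in almost every
electorate. We prove that under every anonymous rule, for all numbers of
voters and alternatives, every profile has an undominated set of at most five
alternatives. For majority power this is the recent theorem that Condorcet
winning sets of size five exist. The same constant thus holds whatever vetoes
or other rights the rule gives to minorities. Without anonymity no constant
suffices, and we determine the right order of magnitude, which is $\sqrt n$
for $n$ voters. For simple games, the size needed equals the fractional
transversal number up to a factor of five. We give applications to mechanisms
with an opt-out clause and to participatory budgeting.
\end{abstract}

\section{Introduction}\label{sec:intro}

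A voting rule distributes power among coalitions. A majority may be able to
impose any alternative, and a minority may be able to veto some alternatives,
fill a seat, or settle one issue. An outcome is fragile if some coalition can
use this power to obtain something that all its members prefer, however the
other voters behave. \citet{ABF2026} count such a deviation as an
\emph{obvious group manipulation}. They show that, with at least three voters
and three alternatives, every rule that obeys strict majorities has one,
unless there are exactly four voters and three alternatives. The source of the
problem is the distribution of power: at a cyclic profile, every alternative
that the rule could select is open to such a deviation.

This paper asks how severe this instability can be. We measure it by the
number of alternatives that must be offered together before no coalition has
a guaranteed improvement. Call a set of alternatives \emph{undominated} if no
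coalition has a report all of whose possible outcomes are preferred, by each
member, to every alternative in the set. One may think of a shortlist, or of a
menu from which each voter uses the item that she likes best. The
\emph{dimension} of a rule is the least $k$ such that every profile has an
undominated set with at most $k$ elements.

When majorities can impose any alternative and other coalitions have no power,
the undominated sets are the Condorcet winning sets of \citet{ELS2015}. That
their size can be bounded by a constant follows from \citet{JMW2020}. The
bound was lowered to six by \citet{CLRVW2025} and to five by \citet{SNL2026}.
These results concern one distribution of power. Their versions for coalitions
that make up a share $\alpha$ of the electorate need on the order of
$1/\alpha$ alternatives, so they give no constant bound for rules under which
small coalitions have power.

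Our main result is that \emph{every anonymous voting rule has dimension at
most five} (Theorem~\ref{thm:five}). Nothing else is assumed. The rule need
not be neutral, monotonic or efficient, and the numbers of voters and
alternatives are arbitrary. The theorem covers scoring rules, runoff rules,
veto rules and committee elections, and it protects against coalitions of all
sizes at once. Its constant is the best one known for majorities alone.

The proof uses anonymity in a single way: the demands of several coalitions
can be met by one alternative whenever the sizes of these coalitions add up to
at most $n$. An alternative is therefore a bin, and a coalition's demand is an
item to be packed. We select demands whose satisfaction removes every
guaranteed improvement, and we control their sizes well enough to pack them
into five bins (Theorem~\ref{thm:packing}).

We next drop anonymity. The largest dimension of a rule with $n$ voters is of
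order exactly $\sqrt n$ (Theorem~\ref{thm:sqrt}). This order is reached even
by rules under which all voters have symmetric roles. The lower bound comes
from a set-valued counterpart of Nakamura's theorem: the dimension of a simple
game lies between its fractional transversal number and five times that number
(Theorem~\ref{thm:simple}).

Finally, we give two applications. Every anonymous rule can be extended, by
allowing shortlists of five, to a mechanism in which coalitions keep all their
guarantees and none has a guaranteed improvement on sincere play
(Corollary~\ref{cor:optout}). In participatory budgeting with monotone
preferences, five affordable bundles answer all proportional objections
(Corollary~\ref{cor:pb}).

\paragraph{Related literature.} An undominated singleton is an element of the
$\alpha$-core \citep{Aumann1961} of the game induced by the rule.
\citet{Pattanaik1976} studies the corresponding stability of sincere voting
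under counter-threats, and \citet{MoulinPeleg1982} develop the theory of the
core of an effectivity function. That literature asks when the dimension is
one. \citet{Nakamura1979} answers the question for simple games, and
\citet{Moulin1981} identifies the largest anonymous and neutral veto power for
which the core is always nonempty. We bound the dimension when the core may be
empty.

The closest work concerns Condorcet winning sets and approximately stable
committees. Treating the voters in successive rounds is an idea of
\citet{JMW2020}. Covering voters up to thresholds given by an equilibrium
follows \citet{SongNguyen2026} and \citet{SNL2026}, who use an ordinal Lindahl
equilibrium; we use the lemma of \citet{Scarf1967}. Those arguments bound the
total size of the selected demands. For our purpose this is not enough, since
items of total size five may need nine bins. What is new here is the passage
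to arbitrary rules, the use of quotas that depend nonlinearly on coalition
size, and the packing argument that these quotas make possible.
Lemma~\ref{lem:halving} adapts a fixed-point reduction presented by
\citet[Section~4]{ColinotNewman2026}, who credit it to other recent work and
trace it to a proof by Ramakrishnan. We add the packing of disjoint
coalitions, which is what produces the order $\sqrt n$.

\paragraph{Organization.} Section~\ref{sec:model} sets up the model, and
Section~\ref{sec:undominated} introduces undominated sets.
Section~\ref{sec:anonymous} proves the bound for anonymous rules.
Section~\ref{sec:general} treats simple games and arbitrary rules.
Section~\ref{sec:applications} gives the applications, and
Section~\ref{sec:conclusion} lists open questions. Two numerical inequalities
are verified in Appendix~\ref{app:G}.

\section{Preliminaries}\label{sec:model}

There is a set $N=\{1,\ldots,n\}$ of voters and a finite set $\alt$ of
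alternatives. Voter $i$ has a preference $P_i$ in the set $\linalt$ of strict
linear orders on $\alt$. We write $u_i(x)$ for the number of alternatives that
she ranks below $x$. A \emph{coalition} is a nonempty subset of $N$. A
\emph{voting rule} is a map $f:\linalt^N\to\alt$. It is \emph{anonymous} if
permuting the voters' ballots never changes the outcome. It satisfies the
\emph{majority criterion} if an alternative ranked first by more than $n/2$
voters is always selected.

The \emph{option set} of a report $P'_C\in\linalt^C$ of a coalition $C$ is
\[
 O(P'_C)=\{f(P'_C,P'_{-C}):P'_{-C}\in\linalt^{N\setminus C}\}.
\]
By submitting $P'_C$, the coalition guarantees an outcome in this set. Given
the true profile $P$, the \emph{value} of the report to a voter $i\in N$ is
\[
 u_i(P'_C)=\min\{u_i(y):y\in O(P'_C)\}.
\]

Besides linear programming duality and Brouwer's theorem, we use the following
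form of Scarf's lemma.

\begin{lemma}[\citealp{Scarf1967,AharoniFleiner2003}]\label{lem:scarf}
Consider a finite hypergraph with nonempty, possibly parallel, edges, in which
each vertex $i$ has a linear order $\succeq_i$ on the edges containing it.
There are weights $x_e\geq0$ such that $\sum_{e\ni i}x_e\leq1$ for every
vertex $i$, and every edge $e$ contains a vertex $i$ with
$\sum_{e'\ni i,\;e'\succeq_i e}x_{e'}=1$.
\end{lemma}

\section{Undominated sets}\label{sec:undominated}

\begin{definition}\label{def:dom}
A report $P'_C$ \emph{dominates} a set $S\subseteq\alt$ at the profile $P$ if
\[
 y\,P_i\,x\qquad\text{for all }y\in O(P'_C),\ x\in S\text{ and }i\in C.
\]
The set $S$ is \emph{undominated} at $P$ if no report of any coalition
dominates it. The \emph{dimension} $d(f)$ is the least $k$ such that every
profile has an undominated set with at most $k$ elements.
\end{definition}

The empty set is dominated by every report, and the set of the voters' top
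alternatives by none. Hence $1\leq d(f)\leq n$.

\citet{ABF2026} call $P'_C$ an obvious group manipulation of type (W) at $P_C$
if every member of $C$ prefers every element of $O(P'_C)$ to some fixed
$x\in O(P_C)$. A set $S$ is a \emph{Condorcet winning set} if no alternative
is preferred to all elements of $S$ by more than $n/2$ voters.
Definition~\ref{def:dom} connects the two notions.

\begin{proposition}\label{prop:link}
Let $f$ be a voting rule.
\begin{enumerate}[label=(\roman*)]
\item The rule has no obvious group manipulation of type (W) if and only if
      $\{f(P)\}$ is undominated at every $P$. In that case $d(f)=1$.
\item If $f$ satisfies the majority criterion, every undominated set is a
      Condorcet winning set. For odd $n$, the converse holds as well.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $x\in O(P_C)$ exactly when $x=f(P_C,P_{-C})$ for some $P_{-C}$.
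Condition (W) for $x$ says that $P'_C$ dominates $\{x\}$ at that profile.

(ii) A strict majority that prefers $y$ to all of $S$ dominates $S$ by ranking
$y$ first. Conversely, let $n$ be odd and let $P'_C$ dominate a nonempty set
$S$. Then $O(P'_C)\neq\alt$, so the outsiders are not a strict majority. Hence
$C$ is one, and it prefers any element of $O(P'_C)$ to all of $S$.
\end{proof}

Once minorities have power, satisfying majorities is no longer enough.

\begin{example}
With three voters and four alternatives, let $f$ select the first alternative,
in a fixed order, that nobody ranks last. Suppose that two voters rank $a$
first and the third ranks it last. Then $a$ is a Condorcet winner, but the
third voter's sincere report dominates $\{a\}$.
\end{example}

\section{Anonymous rules}\label{sec:anonymous}

\begin{theorem}\label{thm:five}
Every anonymous voting rule $f$ satisfies $d(f)\leq5$.
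\end{theorem}

We derive the theorem from a statement that does not mention voting rules. Let
$\K$ be a finite set of \emph{claims}. Each claim $c$ has a \emph{size}
$s_c\in(0,1]$ and a real value $u_i(c)$ for each voter $i$; ties are allowed.
Given a list of selected claims, voter $i$ is a \emph{supporter} of $c$ if
$u_i(c)>u_i(c')$ for every selected claim $c'$.

\begin{theorem}\label{thm:packing}
There is a list of claims that can be divided into five groups, each of total
size at most one, such that every claim $c\in\K$ has fewer than $s_cn$
supporters.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Fix a profile $P$. Let the claims be the reports $P'_C$ of all coalitions,
with size $|C|/n$ and values $u_i(P'_C)$, and apply
Theorem~\ref{thm:packing}.

The reports in one group consist of at most $n$ ballots in total. Assign these
ballots to different voters and complete the profile arbitrarily. By
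anonymity, the option set of a report does not depend on which voters submit
it. The resulting outcome therefore belongs to the option set of every report
in the group. Let $S$ consist of the outcomes obtained from the five groups.
For every voter $i$ and every selected claim $c'$, some $x\in S$ has
$u_i(x)\geq u_i(c')$.

If a report $c=P'_C$ dominated $S$, every member of $C$ would be a supporter
of $c$. This would give $c$ at least $|C|=s_cn$ supporters, a contradiction.
\end{proof}

\begin{remark}
The proof never uses that ballots are rankings or that preferences are strict.
Theorem~\ref{thm:five} holds for every game form with a common finite set of
messages whose outcome is invariant under permutations of the players, and for
all weak orders.
\end{remark}

The rest of this section proves Theorem~\ref{thm:packing}.

\subsection{Thresholds}

The first step assigns a threshold to each voter. Few voters value any given
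claim above their thresholds, and yet the thresholds can be reached quickly.

\begin{lemma}\label{lem:thresholds}
Let $U\subseteq N$ be nonempty, let $\K'\subseteq\K$, and let $q_c\in(0,1]$
for each $c\in\K'$. There are thresholds
$\theta_i\in\mathbb R\cup\{-\infty\}$, $i\in U$, such that:
\begin{enumerate}[label=(\roman*)]
\item for every $c\in\K'$, fewer than $q_c|U|$ voters in $U$ have
      $u_i(c)>\theta_i$;
\item for every nonempty set $W\subseteq U$ of voters with finite thresholds,
      there is $c\in\K'$ such that at least $q_c|W|$ voters in $W$ have
      $u_i(c)\geq\theta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a hypergraph on $U$ with an edge $(c,T)$, whose vertex set is $T$, for
each $c\in\K'$ and each $T\subseteq U$ with $|T|=\lceil q_c|U|\rceil$. Voter
$i$ orders her edges by $u_i(c)$, breaking ties arbitrarily. Take the weights
of Lemma~\ref{lem:scarf}. If the edges containing $i$ have total weight one,
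let $\theta_i$ be the least value $u_i(c)$ among those with positive weight.
Otherwise let $\theta_i=-\infty$.

(i) If the statement failed for $c$, there would be an edge $(c,T)$ with
$u_i(c)>\theta_i$ for all $i\in T$. By Lemma~\ref{lem:scarf}, some $i\in T$
has weight one on edges that she ranks at least as high as $(c,T)$. For this
voter $\theta_i\geq u_i(c)$, a contradiction.

(ii) Summing over all edges, we have
\[
 \sum x_{(c,T)}\,|T\cap W|=|W|
 \qquad\text{and}\qquad
 \sum x_{(c,T)}\,q_c\leq\frac1{|U|}\sum x_{(c,T)}\,|T|\leq1.
\]
So some edge of positive weight satisfies $|T\cap W|\geq q_c|W|$. Every
$i\in T\cap W$ has $u_i(c)\geq\theta_i$.
\end{proof}

\subsection{Selecting the claims}

For $z\in[0,1]$, define
\[
 \varphi(z)=z-\min\Bigl\{\frac z3,\frac18\Bigr\}
           =\max\Bigl\{\frac{2z}3,\;z-\frac18\Bigr\}.
\]
The selection proceeds in rounds. A round starts with a nonempty set $U$ of
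voters and a number $\kappa>0$, and its \emph{scale} is $R=|U|/\kappa$. The
first round has $U=N$ and $\kappa=n$, so its scale is one. Each round has
three steps.

\begin{enumerate}
\item Apply Lemma~\ref{lem:thresholds} to $U$ and
      $\K'=\{c\in\K:s_c\leq R\}$, with $q_c=\varphi(s_c/R)$. Let $W$ be the
      set of voters in $U$ with finite thresholds.
\item While $|W|>|U|/8$, select a claim $c$ given by
      Lemma~\ref{lem:thresholds}(ii), and remove from $W$ every voter with
      $u_i(c)\geq\theta_i$.
\item Let $U'$ be the final set $W$. Stop if $U'$ is empty. Otherwise start
      the next round with $U'$ and $\kappa'=\kappa/3$.
\end{enumerate}

Each selection removes a voter from $W$, and $|U'|\leq|U|/8$, so the procedure
ends. A claim selected more than once is listed more than once. Supporters are
always defined with respect to the complete list.

\begin{lemma}\label{lem:supporters}
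Every claim $c$ has fewer than $s_cn$ supporters.
\end{lemma}

\begin{proof}
We show by backward induction on the rounds that $c$ has fewer than
$\kappa s_c$ supporters in $U$. If $s_c>R$, this holds because
$|U|=\kappa R<\kappa s_c$. Otherwise let $z=s_c/R$, so that
$\kappa s_c=z|U|$.

A voter $i\in U\setminus U'$ either has threshold $-\infty$ or values some
selected claim at $\theta_i$ or more. If she supports $c$, then
$u_i(c)>\theta_i$. By Lemma~\ref{lem:thresholds}(i), there are fewer than
$\varphi(z)|U|$ such supporters.

The number of supporters in $U'$ is at most $|U'|\leq|U|/8$. It is also at
most $\kappa s_c/3=z|U|/3$, by induction or because $U'$ is empty. The total
is thus less than $(\varphi(z)+\min\{z/3,1/8\})|U|=z|U|$.
\end{proof}

\subsection{Packing the claims}

For $z\in[0,1]$ and $\xi\in(0,1]$, let
\[
 h(z)=-\ln\bigl(1-\varphi(z)\bigr),\qquad G(\xi)=\frac{\xi\ln8}{h(\xi)}.
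\]
The function $h$ is continuous, convex and strictly increasing, with $h(0)=0$
and $h(1)=\ln8$. In particular, $z/h(z)$ is nonincreasing. The following
bounds are proved in Appendix~\ref{app:G}.

\begin{lemma}\label{lem:G}
For every $\xi\in(0,1]$, $G(\xi)\leq\frac{25}8-\xi$ and $G(\xi)\leq4-3\xi$.
\end{lemma}

We first analyze one round. Its last selection may overshoot the target
$|U|/8$, but then the next round has a correspondingly smaller scale.

\begin{lemma}\label{lem:round}
Suppose that a round of scale $R$ selects claims of sizes $Rz_1,\ldots,Rz_r$,
in this order, where $r\geq0$. Let $R'=3|U'|/\kappa$, which is the scale of
the next round if there is one. There is $y\in[0,1]$ such that, for every
$\xi\in(0,1]$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{j<r,\;z_j\geq\xi}z_j\leq G(\xi)$;
\item $\sum_{j\leq r,\;z_j\geq\xi}z_j\leq G(\xi)+y$;
\item $y+5R'/R\leq\frac{15}8$.
\end{enumerate}
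\end{lemma}

\begin{proof}
The $j$th selection multiplies $|W|$ by at most
$1-\varphi(z_j)=e^{-h(z_j)}$. Since $|W|>|U|/8$ before the last selection,
\begin{equation}\label{eq:hazard}
 \sum_{j<r}h(z_j)<\ln8.
\end{equation}
For $z_j\geq\xi$ we have $z_j\leq h(z_j)\,\xi/h(\xi)$, and (i) follows.

Let $H=\sum_{j\leq r}h(z_j)$. If $H\leq\ln8$, put $y=0$; then (ii) follows in
the same way. Otherwise $0<H-\ln8<h(z_r)$ by \eqref{eq:hazard}, and we define
$y\in(0,z_r)$ by $h(y)=H-\ln8$. If $z_r<\xi$, then (ii) follows from (i). If
$z_r\geq\xi$, then
\[
 z_r=\frac{z_r}{h(z_r)}\bigl(h(z_r)-h(y)\bigr)+\frac{z_r}{h(z_r)}h(y)
 \leq\frac{\xi}{h(\xi)}\bigl(h(z_r)-h(y)\bigr)+y.
\]
Adding the bounds for $j<r$ shows that the sum in (ii) is at most
$(H-h(y))\,\xi/h(\xi)+y=G(\xi)+y$.

In both cases $|U'|/|U|\leq\min\{1/8,e^{-H}\}=(1-\varphi(y))/8$. Therefore
\[
 \frac{R'}R=\frac{3|U'|}{|U|}\leq\frac38\Bigl(1-\frac{2y}3\Bigr)
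 =\frac38-\frac y4,
\]
which gives (iii).
\end{proof}

For a round of scale $R$ and $0<x\leq R$, let $L(x)$ be the total size of the
claims of size at least $x$ that are selected in that round or later.

\begin{lemma}\label{lem:load}
We have $L(x)\leq5R-3x$. If some later round selects a claim of size at least
$x$, then $L(x)\leq5R-4x$.
\end{lemma}

\begin{proof}
We use backward induction on the rounds. Let $\xi=x/R$. If no later round
selects a claim of size at least $x$, then Lemmas~\ref{lem:round}(ii)
and~\ref{lem:G} give
\[
 L(x)\leq R\bigl(G(\xi)+1\bigr)\leq5R-3x.
\]
Otherwise $x\leq R'$, because the scales decrease and a round selects only
claims whose size is at most its scale. By induction, the later rounds
contribute at most $5R'-3x$. Lemmas~\ref{lem:round} and~\ref{lem:G} now give
\[
 L(x)\leq R\bigl(G(\xi)+y\bigr)+5R'-3x
 \leq R\Bigl(\frac{25}8-\xi+\frac{15}8\Bigr)-3x=5R-4x. \qedhere
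\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
By Lemma~\ref{lem:supporters}, it remains to divide the list into five groups.
Take the claims in nonincreasing order of size, and put each in any group
where it fits. Suppose that a claim $c$ of size $x$ is the first that fits in
none. At this point each group has total size greater than $1-x$, is therefore
nonempty, and consists of claims of size at least $x$.

For the first round, whose scale is one, this gives $L(x)>5(1-x)+x=5-4x$. By
Lemma~\ref{lem:load}, all claims of size at least $x$ were selected in the
first round. Let $c^*$ be the last entry selected in that round.

Choose four groups that do not contain $c^*$. There is a further entry,
different from $c^*$, of size at least $x$: we take $c$ if $c\neq c^*$, and
any member of the fifth group otherwise. Together with the four groups, it
gives a set of first-round entries other than $c^*$, each of size at least
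$x$, with total size greater than
\[
 4(1-x)+x=4-3x\geq G(x).
\]
This contradicts Lemma~\ref{lem:round}(i).
\end{proof}

\section{Beyond anonymity}\label{sec:general}

For a nonempty family $\W$ of coalitions, the \emph{fractional transversal
number} is
\[
 \tau(\W)=\min\Bigl\{\sum_{i\in N}w_i:\ w\geq0,\
 \sum_{i\in C}w_i\geq1\text{ for all }C\in\W\Bigr\}.
\]
It lies in $[1,n]$, and we put $\tau(\varnothing)=0$. Given a lottery over
$\W$, the \emph{load} of a voter is the probability that she belongs to the
coalition drawn. By linear programming duality, $1/\tau(\W)$ is the minimum,
over all lotteries, of the largest load.

\subsection{Simple games}

Regard a nonempty family $\W$ as the winning coalitions of a simple game. A
set $S$ is \emph{beaten} if there are an alternative $y$ and a coalition
$C\in\W$ whose members all prefer $y$ to every element of $S$. Let $d(\W)$ be
the least $k$ such that, for every finite set of alternatives and every
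profile, some set with at most $k$ elements is not beaten.

\begin{theorem}\label{thm:simple}
For every simple game,
$\lceil\tau(\W)\rceil\leq d(\W)\leq5\lfloor\tau(\W)\rfloor$.
\end{theorem}

\begin{proof}
Write $\tau=\tau(\W)$.

\emph{Upper bound.} Take optimal weights $w_i=a_i/M$, with $M$ and all $a_i$
integers, and replace voter $i$ by $a_i$ copies. There are $M\tau$ copies in
all, and the members of any winning coalition have at least $M$. Apply
Theorem~\ref{thm:packing} to the copies, with the alternatives as claims of
size $1/\tau$. At most $5\lfloor\tau\rfloor$ alternatives are selected, and no
alternative is preferred to all of them by $M$ copies.

\emph{Lower bound.} Let $k$ be an integer with $1\leq k<\tau$; if there is
none, there is nothing to prove. Choose $\lambda>1$ with $\lambda k<\tau$, and
put $B=(\lambda-1)n/(\tau-\lambda k)$. The alternatives are the finitely many
vectors $x$ of $n$ nonnegative integers such that
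\[
 \Phi(x)=\sum_{i\in N}(\lambda^{x_i}-1)\leq B.
\]
Voter $i$ prefers a larger $i$th coordinate and breaks ties arbitrarily.

Let $S$ be a nonempty set of at most $k$ alternatives, and let $v$ be its
coordinatewise maximum, so that $\Phi(v)\leq kB$. For $C\in\W$, let
$y^C_i=v_i+1$ if $i\in C$, and $y^C_i=0$ otherwise. Draw $C$ from a lottery
whose loads are at most $1/\tau$. Then
\[
 \mathbb E\,\Phi(y^C)\leq\frac1\tau\sum_{i\in N}(\lambda^{v_i+1}-1)
 =\frac{\lambda\Phi(v)+(\lambda-1)n}{\tau}\leq B.
\]
Hence $y^C$ is an alternative for some $C\in\W$. All members of this coalition
prefer it to every element of $S$. Thus $d(\W)>k$.
\end{proof}

We have $\tau(\W)=1$ exactly when some voter belongs to every winning
coalition. The lower bound therefore extends the consequence of
\citet{Nakamura1979} that, without a vetoer, the core can be empty. An upper
bound of the same order also follows from known results for a fixed quota
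\citep[see][]{ColinotNewman2026}.

\subsection{How large can the dimension be?}

\begin{theorem}\label{thm:sqrt}
Every voting rule with $n$ voters satisfies $d(f)\leq400\sqrt n$. For every
$n$, some voting rule with $n$ voters satisfies $d(f)>\sqrt n/2$.
\end{theorem}

Fix a rule and a profile. For a family $\Lc$ of reports, let $\tau(\Lc)$ be
the fractional transversal number of the coalitions that submit them, and let
$\Lc(S)$ be the family of reports in $\Lc$ that dominate $S$. The next lemma
halves $\tau$. This takes few alternatives when $\tau$ is small, because few
reports have to be answered. It also takes few when $\tau$ is large, because
one alternative can then answer many disjoint coalitions.

\begin{lemma}\label{lem:halving}
Let $t$ be a positive integer and let $\tau(\Lc)\leq t$. There is a set $S$
with $\tau(\Lc(S))\leq t/2$ and
\[
 |S|\leq K:=\min\bigl\{6t,\ \lceil1536\,n/t\rceil\bigr\}.
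\]
\end{lemma}

\begin{proof}
Suppose that $\tau(\Lc(S))>t/2$ whenever $|S|\leq K$.

\emph{Step 1: lotteries with small loads.} For each such $S$, there is a
lottery over $\Lc(S)$ with loads at most $2/t$. The expected size of its
coalition is at most $2n/t$, so the size is at most $4n/t$ with probability at
least $1/2$. Conditioning on this event gives a lottery $\mu_S$ over $\Lc(S)$.
It belongs to the compact convex set $\mathcal D$ of lotteries over $\Lc$ that
have loads at most $4/t$ and use only coalitions with at most $4n/t$ members.

\emph{Step 2: a fixed point.} Given $p\in\mathcal D$, draw $6t$ reports
independently from $p$. Process them in order, using $K$ initially empty
groups. Put each report in the first group whose coalitions are all disjoint
from its own, and discard it if there is no such group. The reports in one
group can be submitted together. For each nonempty group, complete them to a
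profile in a fixed way and take the outcome. This produces a random set $S$,
with $|S|\leq K$, that meets the option set of every report that was kept.

The map $p\mapsto\mathbb E\,\mu_S$ is polynomial and sends $\mathcal D$ to
itself. By Brouwer's theorem it has a fixed point, which we call $p$ from now
on.

\emph{Step 3: a voter with a large load.} Since $\tau(\Lc)\leq t$, some voter
$i$ has load at least $1/t$ under $p$. Let $\theta$ be a median of the value
to $i$ of a report drawn from $p$, conditional on its coalition containing
$i$. Among the reports in $\Lc$ whose coalitions contain $i$, let $\Lc^+$ be
those of value at least $\theta$, and $\Lc^-$ those of value at most $\theta$.
Both have $p$-probability at least $1/(2t)$.

Let $E$ be the event that no report in $\Lc^+$ is kept. Outside $E$, some
$x\in S$ has $u_i(x)\geq\theta$, so no report in $\Lc^-$ dominates $S$ and
$\mu_S(\Lc^-)=0$. On $E$, the bound on loads gives $\mu_S(\Lc^-)\leq4/t$.
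Hence
\[
 \frac1{2t}\leq p(\Lc^-)=\mathbb E\,\mu_S(\Lc^-)\leq\frac4t\Pr(E),
\]
that is, $\Pr(E)\geq1/8$.

\emph{Step 4: the contradiction.} The probability that no report in $\Lc^+$ is
drawn is at most $(1-\frac1{2t})^{6t}\leq e^{-3}<1/16$. Suppose that one is
drawn, and condition on the position and the identity of the first, say $c$.
The earlier draws are then distributed as $p$ conditioned on avoiding $\Lc^+$.

A report drawn from $p$ has a coalition that meets the coalition of $c$ with
probability at most $(4n/t)(4/t)$. All reports in $\Lc^+$ have this property,
since their coalitions contain $i$. Conditioning on avoiding $\Lc^+$ therefore
does not increase the probability. So the expected number of earlier draws
that conflict with $c$ is at most $6t\cdot16n/t^2=96n/t$.

The report $c$ is discarded only if there are at least $K$ such draws. This is
impossible if $K=6t$. Otherwise $K\geq1536\,n/t$, and by Markov's inequality
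it has probability at most $1/16$. Thus $\Pr(E)<1/8$, contradicting Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
\emph{Upper bound.} Start with the family $\Lc$ of all reports and the power
of two $t$ with $n\leq t<2n$. Apply Lemma~\ref{lem:halving}, replace $\Lc$ by
$\Lc(S)$ and $t$ by $t/2$, and repeat. After the step with $t=1$, the
remaining family has $\tau\leq1/2$ and is therefore empty. Hence the union of
the sets obtained is undominated.

The steps with $t\leq16\sqrt n$ contribute at most $6t$ alternatives each, and
at most $192\sqrt n$ in total. Since $t<2n$, the other steps contribute at
most $1538\,n/t$ each, and at most $193\sqrt n$ in total.

\emph{Lower bound.} Let $q=\lfloor\sqrt n\rfloor$ and arrange $q^2$ of the
voters in a square. Let $\W$ consist of the unions of one row and one column.
The uniform lottery has loads below $2/q$, so $\tau(\W)>q/2$. By
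Theorem~\ref{thm:simple}, $d(\W)\geq(q+1)/2>\sqrt n/2$.

Take a set of alternatives on which $d(\W)$ is attained. Let $f$ select $x$ if
all members of some coalition in $\W$ rank $x$ first, and a fixed default
otherwise. This is well defined because any two coalitions in $\W$ intersect.
Each of them can guarantee any alternative, so every beaten set is dominated
and $d(f)\geq d(\W)$.
\end{proof}

When $n$ is a square, the last rule is invariant under permutations of rows
and of columns, which can move any voter to any position. It is thus equitable
in the sense of \citet{Bartholdi2021}. So equity cannot replace anonymity in
Theorem~\ref{thm:five}.

\section{Applications}\label{sec:applications}

\subsection{Shortlists with an opt-out clause}

Given a rule $f$ and a map $S$ from profiles to nonempty sets of alternatives,
consider the following mechanism. Each voter submits a ballot and says whether
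she opts out. If the ballots are $P'$ and nobody opts out, the result is
$S(P')$. Otherwise it is $\{f(P')\}$. Voters compare sets by their best
elements. By opting out, a coalition retains every guarantee that it has under
$f$. \emph{Sincere play} means that all voters report their true preferences
and nobody opts out.

\begin{corollary}\label{cor:optout}
For every anonymous rule $f$, there is a map $S$ with $|S(P)|\leq5$ such that,
at every profile, no coalition has a joint deviation that makes all its
members better off than under sincere play whatever the outsiders do.
\end{corollary}

\begin{proof}
Among the undominated sets with at most five elements, let $S(P)$ maximize
$\sum_i\max_{x\in S}u_i(x)$. Suppose that a coalition $C\neq N$ deviates, with
ballots $P'_C$. By opting out, the outsiders can bring about $\{y\}$ for any
$y\in O(P'_C)$. If the deviation guaranteed a gain to all members, $P'_C$
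would dominate $S(P)$. If $C=N$, a profitable deviation gives a set with at
most five elements that everybody prefers to $S(P)$. That set is also
undominated, contrary to the choice of $S(P)$.
\end{proof}

Sincere play is thus in the $\alpha$-core of the mechanism, even when $f$ is
Condorcet consistent. This is weaker than immunity to obvious group
manipulation, which would also concern the plays in which outsiders opt out.

\subsection{Participatory budgeting}

There are finitely many projects with positive costs and a budget $b>0$. The
cost $w(T)$ of a bundle $T$ is the sum of the costs of its projects. Each
voter has a weak order on bundles under which adding projects never hurts.

\begin{corollary}\label{cor:pb}
There are five bundles, each of cost at most $b$, such that every nonempty
bundle $T$ is strictly preferred to all five by fewer than $n\,w(T)/b$ voters.
\end{corollary}

\begin{proof}
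The statement is trivial when $w(T)>b$. Apply Theorem~\ref{thm:packing} with
the other nonempty bundles as claims, of size $w(T)/b$. Take the union of the
bundles in each group. It costs at most $b$, and every voter likes it at least
as much as each bundle in the group.
\end{proof}

Applying the corollary with budget $b/5$ and merging the five bundles gives
one affordable bundle that is $5$-approximately stable in the sense of
\citet{JMW2020}. They obtain the factor $32$, and \citet{SongNguyen2026}
obtain $6.24$. The corollary says more than this, since it never requires a
voter to combine projects from different bundles.

\section{Concluding remarks}\label{sec:conclusion}

A single winner often cannot withstand the guaranteed deviations that a voting
rule makes available. Under an anonymous rule, five alternatives always can.
Under an arbitrary rule, the number needed can grow like the square root of
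the electorate, and no faster.

We have not shown that five is best possible. The example of \citet{ELS2015}
and Proposition~\ref{prop:link}(ii) show that two alternatives are not always
enough. Replacing five by four in Theorem~\ref{thm:five} would also improve
the bound for Condorcet winning sets. It would be interesting to know whether
majority power is the worst anonymous case, that is, whether the largest
dimension of an anonymous rule is attained under the majority criterion. We
have also made no attempt to optimize the constants in
Theorem~\ref{thm:sqrt}.

\appendix
\section{Proof of Lemma~\ref{lem:G}}\label{app:G}

We use the estimates $2.07<\ln8<25/12$ and $\ln6<1.8$.

\emph{The first bound.} For $v\in[0,1)$ we have $-\ln(1-v)\geq2v/(2-v)$. Since
$\varphi(\xi)\geq2\xi/3$, it follows that $h(\xi)\geq2\xi/(3-\xi)$. Hence
\[
 G(\xi)\leq\frac{\ln8}2\,(3-\xi)\leq\frac{25}{24}(3-\xi)\leq\frac{25}8-\xi.
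\]

\emph{The second bound.} For $\xi\leq3/8$ it follows from the first. Let
$\xi\in[3/8,1]$, so that $h(\xi)=\ln8-\ln(9-8\xi)$. Put
\[
 t=1-\frac{\xi}{4-3\xi}\in\Bigl[0,\frac{20}{23}\Bigr],
 \qquad\text{so that}\qquad 9-8\xi=\frac{4+5t}{4-3t}.
\]
The inequality $G(\xi)\leq4-3\xi$ is equivalent to $h(\xi)\geq(1-t)\ln8$, that
is, to
\[
 \psi(t):=\ln\frac{4+5t}{4-3t}\leq t\ln8.
\]
We have $\psi(0)=0$ and $\psi'(t)=32/(16+8t-15t^2)$. On $[0,8/15]$ the
denominator is at least $16$, so $\psi(t)\leq2t\leq t\ln8$. On $[8/15,20/23]$
the denominator is positive and decreasing, so $\psi$ is convex and it
suffices to check the right endpoint. There,
\[
 \psi\Bigl(\frac{20}{23}\Bigr)=\ln6<1.8=\frac{20}{23}\cdot2.07
 <\frac{20}{23}\ln8.
\]
This completes the proof. \qed

\end{document}
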